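\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\ol[1]{\overline{#1}}
\newcommand\inv{^{-1}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ee{\mathbf e}
\begin{document}
\title[Positivity of indicators of odd degree]{Positivity of the Frobenius-Schur Indicators of Odd Degree for Drinfeld Doubles of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16T05,18D10,20C30,14H57}
\keywords{Drinfeld double, Frobenius-Schur indicator, symmetric group}
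\begin{abstract}
It has been conjectured that all higher Frobenius-Schur indicators of the modules over the Drinfeld double of a symmetric group are nonnegative. We prove this for all symmetric groups in all odd degrees. The proof rewrites an indicator as a weighted sum over dessins d'enfants with an automorphism. The weights can be redistributed among the cyclic covers of a dessin, and we do this so that they become, up to a controlled error, averages of linear characters.
\end{abstract}
\maketitle

\section{Introduction}

The $m$-th Frobenius-Schur indicator of an irreducible character of a finite group is its multiplicity in the function that counts $m$-th roots. Indicators were extended to semisimple Hopf algebras by Linchenko-Montgomery \cite{LM} and Kashina-Sommerhäuser-Zhu \cite{KSZ}, and to pivotal categories by Ng-Schauenburg \cite{NS}. For the fusion categories attached to inclusions of finite groups, Schauenburg \cite{S1} showed that they are still the coefficients of a function counting solutions of an equation. His formula contains the one in \cite{KSZ} for the Drinfeld double of a finite group. Such formulas do not reveal the signs of the indicators.

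For the symmetric group $S_n$ all indicators are nonnegative, by a theorem of Scharf \cite{Sch}; see \cite{AHR} for its relation to higher Lie characters and for other Weyl groups. The conjecture that the same holds for the double $D(S_n)$ appears in Courter's thesis \cite{Cou}. The second indicators of the simple $D(S_n)$-modules equal $1$ by \cite{KMM}, and all the higher ones are integers by Iovanov-Mason-Montgomery \cite{IMM}; see also Etingof \cite{Et}. Nonnegativity was verified by computer for $n\leq 10$ in \cite{Cou} and for $n\leq 18$ in \cite{S2}.

Our main result, Theorem~\ref{main}, is that $\nu_m(V)\geq0$ for \emph{every odd $m$, every $n$, and every $D(S_n)$-module $V$}. This falls short of the full conjecture. In even degrees we only obtain the special case in Proposition~\ref{explicit}, and Remark~\ref{even} explains where the method stops.

The indicators of $D(S_n)$ count solutions of $a^m=b^m=y$ with prescribed $ba\inv$. In Section~\ref{sec:weights} we replace these by solutions of $a^m=b^m=1$, viewed as dessins d'enfants with an automorphism $y$ and counted with weights. The underlying manipulation in a wreath product is close to those in the integrality proofs of \cite{IMM,Et}. The point is that only the sums of the weights over certain families of cyclic covers are prescribed. Positivity would follow if the weight were an average of linear characters on the automorphism group of each dessin.

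In Section~\ref{sec:transfer} we construct such characters by transfer to vertex stabilizers. The construction is exact for two types of families. The second type occurs only at the prime $3$ and needs a nonlinear rule. The remaining families leave an error term, and in Section~\ref{sec:count} we show that few of their members have additional symmetry. In Section~\ref{sec:positivity} a lemma on integral representations shows that the other members compensate for the error. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

Fix a positive integer $m$. We write $k_p$ for the $p$-part of an integer $k$, and $\ee(t)=\exp(2\pi it)$. For commuting permutations $u,y$ of a finite set $I$ put
\[\zeta(u,y)=|\{a\in\operatorname{Sym}(I)\mid a^m=(ua)^m=y\}|.\]
The simple $D(S_n)$-modules are given by a permutation $u$ and an irreducible character $\eta$ of its centralizer $C(u)$. By \cite[7.4]{KSZ}, see also \cite{S1},
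\begin{equation}\label{eq:KSZ}
\nu_m(u,\eta)=\frac1{|C(u)|}\sum_{y\in C(u)}\zeta(u,y)\eta(y).
\end{equation}
These numbers are integers \cite[Section 6]{IMM}, so $\zeta(u,\cdot)$ is a virtual character of $C(u)$. We have to show that it is a character, where we allow the zero character.

A \emph{dessin} $D$ will be a finite set $I$ of edges with permutations $a,b$ such that $a^m=b^m=1$. The cycles of $a$ and $b$ are its black and white vertices, and the length $d_v$ of a vertex $v$ is its degree. We call $u=ba\inv$ the \emph{face permutation}. Automorphisms are the permutations commuting with $a$ and $b$.

If $\langle a,b\rangle$ is transitive, then $D$ is a connected bipartite graph on a compact Riemann surface, which we also denote by $D$; see \cite{LZ}. The faces correspond to the cycles of $u$. The group $\Aut(D)$ acts freely on the edges and holomorphically on the surface. Its point stabilizers are cyclic, and the order of the stabilizer of $v$ divides $d_v$. The quotient of $D$ by a group of automorphisms is again a dessin.

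For a prime $p$ let $\Omega_p(D)$ be the set of vertices $v$ with $p\mid m/d_v$.

\begin{Lem}\label{balance}
Let $D$ be connected and $\Omega=\Omega_p(D)\neq\emptyset$. Then $|\Omega|\geq2$. If $G\leq\Aut(D)$ is transitive on $\Omega$, then $p$ divides $|\Omega|$, and there is a vertex $w\notin\Omega$ with $|G_w|_p>|G_v|_p$ for $v\in\Omega$.
\end{Lem}
\begin{proof}
The black degrees and the white degrees have the same sum. Hence the least $p$-adic valuation of a degree is attained at least twice, and $|\Omega|\geq2$. If $G$ is transitive, the vertices in $\Omega$ have the same color and the same degree $d$. So $m_p$ divides $|\Omega|d$, and $p$ divides $|\Omega|$. In $D/G$ there must be a second vertex whose degree has valuation at most that of $d/|G_v|$. Take $w$ above it.
\end{proof}

A \emph{cyclic cover} $(D,Y)$ consists of a dessin $D$, possibly disconnected, and a cyclic group $Y$ of automorphisms that acts freely on the edges, such that the \emph{base} $\ol D=D/Y$ is connected. For a black vertex $v$ of $\ol D$, the permutation $a^{d_v}$ acts on the edges above $v$ as an element $c_v\in Y$. For white vertices we define $c_v$ using $b$. The stabilizer in $Y$ of any vertex above $v$ is $\langle c_v\rangle$. The relations $a^m=b^m=1$ say that $c_v^{m/d_v}=1$ for all $v$.

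We call a prime $p$ \emph{critical} for $(D,Y)$ if $p$ divides $|Y|$ and $\Omega_p(\ol D)\neq\emptyset$. Let $X\leq Y$ have order $p$. Then
\begin{equation}\label{eq:omega}
\Omega_p(D/X)\text{ is the preimage of }\Omega_p(\ol D).
\end{equation}
Indeed, if $c_v$ has order $e$, then $e_p$ divides $m/d_v$, and the ramification index of $D/X\to\ol D$ over $v$ has $p$-part $\max(1,e_p/p)$.

A function $t\colon I/Y\to Y$ acts on $I$ by $i\mapsto t(Yi)i$. \emph{Twisting} by $t$ replaces $(a,b)$ by $(at,bt)$. This preserves $u$ and the base. It multiplies $c_v$ by the product $t_v$ of the values of $t$ on the edges at $v$. Since the base is a connected bipartite graph, the families $(t_v)$ that occur are exactly those with
\begin{equation}\label{eq:twist}
\prod_{v\text{ black}}t_v=\prod_{v\text{ white}}t_v.
\end{equation}
The \emph{$X$-twists} of $D$ are the dessins obtained by twisting with functions into $X$. The functions allowed here are those with $t_v=1$ for all $v\notin\Omega_p(\ol D)$.

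\section{Indicators as weighted sums over dessins}\label{sec:weights}

A \emph{weight} assigns a number $\psi(D,Y)$ to each isomorphism class of connected cyclic covers. For a disconnected cover we put $\psi(D,Y)=\psi(D^0,Y^0)$, where $D^0$ is a component and $Y^0$ is its stabilizer. Note that $D^0/Y^0=\ol D$. We call $\psi$ \emph{admissible} if the following hold for all cyclic covers.
\begin{enumerate}
\item If no prime is critical, then $\psi(D,Y)=1$.
\item If $p$ is critical and $X\leq Y$ has order $p$, then $\psi(\cdot,Y)$ sums to zero over the $X$-twists of $D$.
\end{enumerate}
Given $\psi$, set
\begin{equation}\label{eq:ell}
\ell(u,y)=\sum_D\psi(D,\langle y\rangle),
\end{equation}
where $D$ runs over the connected dessins on $I$ that have face permutation $u$ and admit $y$ as an automorphism.

\begin{Lem}\label{lifts}
Let $u,y$ be commuting permutations of $I$, and let $Y=\langle y\rangle$ act freely. Fix a connected dessin $\ol D$ on $I/Y$ whose face permutation is induced by $u$. Consider the pairs $(a,b)$ that commute with $y$, satisfy $ba\inv=u$, and induce $\ol D$. If some prime is critical, none of them satisfies $a^m=b^m=y$. Otherwise as many of them satisfy $a^m=b^m=y$ as $a^m=b^m=1$.
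\end{Lem}
\begin{proof}
The elements $c_v$ are defined for all these pairs, and $a^m=b^m=y$ means $c_v^{m/d_v}=y$ for all $v$. This is impossible if a prime is critical. Otherwise the least common multiple $M$ of the numbers $m/d_v$ is prime to $|Y|$. Choose $z\in Y$ with $z^M=y$. The elements $t_v=z^{Md_v/m}$ satisfy \eqref{eq:twist} and $t_v^{m/d_v}=y$. Twisting by a corresponding $t$ is the required bijection.
\end{proof}

\begin{Prop}\label{exp}
Let $\psi$ be admissible. Suppose that every $\ell(u,\cdot)$ is a nonnegative linear combination of irreducible characters of $C(u)$. Then all $\ell(u,\cdot)$ and all $\zeta(u,\cdot)$ are characters.
\end{Prop}
\begin{proof}
We claim that
\begin{equation}\label{eq:exp}
\zeta(u,y)=\sum_\Pi\prod_J\ell(u|_J,y^{j}|_J).
\end{equation}
Here $\Pi$ runs over the partitions of $I$ into $u$-stable blocks that are permuted by $y$. The block $J$ runs over representatives of the cycles of $y$ on $\Pi$, and $j$ is the length of its cycle.

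To see this, decompose a solution of $a^m=b^m=y$ into the orbits of $\langle a,b,y\rangle$. On each orbit $y$ is semiregular. By Lemma~\ref{lifts} and admissibility, the number of transitive solutions on a given subset is the total weight of the cyclic covers on it with the given $u$ and $y$. Such a cover amounts to its partition into components, which $y$ permutes in a single cycle of some length $j$, and a connected dessin on one block with automorphism $y^j$. This proves \eqref{eq:exp}.

By induction on $|I|$, for each proper block $J$ the function $\ell(u|_J,\cdot)$ is the character of a module $L_J$. The terms with $\Pi\neq\{I\}$ then add up to the character of $\bigoplus_\Pi\bigotimes_{J\in\Pi}L_J$, where the direct sum is over all proper partitions into $u$-stable blocks. Since $\zeta(u,\cdot)$ is a virtual character, so is the remaining term $\ell(u,\cdot)$. By hypothesis it is a character, and hence so is $\zeta(u,\cdot)$.
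\end{proof}

\section{Transfer characters and the choice of weights}\label{sec:transfer}

Fix a prime $p$ and write $k'=k/k_p$. Let a group of automorphisms of a dessin stabilize a set $O$ of vertices. Choose an edge $i_v$ at each $v\in O$. For $y$ in the group write $yi_v=a^{n_v}i_{yv}$, with $b$ in place of $a$ if $v$ is white, and put
\[\tau_O(y)=\prod_{v\in O}\ee\bigl(n_vd_v'/(d_v)_p\bigr).\]
This is a linear character of $p$-power order, independent of the chosen edges. It is a product of transfers to vertex stabilizers.

For $\gamma\in\ZZ/p^s$ of order $e$ write $\gamma=(p^s/e)\gamma_0$. Put $\omega(\gamma)=\ee(\gamma_0\inv/e)$, the inverse being taken modulo $e$; in particular $\omega(0)=1$. If $s\geq1$ and $p\nmid r$, then
\begin{equation}\label{eq:zero}
\sum_{j=0}^{p-1}\omega(\gamma+jp^{s-1})^r=0,
\end{equation}
because the terms form a coset of the group of $p$-th roots of unity.

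Let $(D,Y)$ be a cyclic cover, with $Y=\langle y\rangle$ of order $k$. Write $c_v=y^{\gamma_v}$, and let $O$ be the preimage of a set $\ol O$ of vertices of the base. Then
\begin{equation}\label{eq:tau}
\tau_O(y)=\prod_{v\in\ol O}\omega(\gamma_v\bmod k_p)^{k'(d_v')^2}.
\end{equation}
Indeed, let $c_v$ have order $e$. The $k/e$ vertices above $v$ have degree $d_ve$, and $y^{k/e}=c_v^r$ rotates each of them by $d_vr$ steps, where $\gamma_vr\equiv k/e\pmod k$. Their contribution is $\ee(re'(d_v')^2/e_p)$, which is the factor displayed.

For a root of unity $z$ of $p$-power order let $R(z)$ be the mean of its Galois conjugates, so that $R(z)\in\{1,-1/(p-1),0\}$. Then $R\circ\tau_O$ is an average of linear characters, and $R(\tau_O(y))$ depends only on $Y$. By \eqref{eq:tau}, this number does not change if we divide the cover by a subgroup of $Y$ of order prime to $p$.

\emph{From here to the end of Section~\ref{sec:positivity} we assume that $m$ is odd.} Thus critical primes are odd, and no involution in the automorphism group of a connected dessin fixes a vertex.

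Let $B$ be a connected dessin with $\Omega=\Omega_p(B)\neq\emptyset$, and let $G=\Aut(B)$. Call an element of $G$ \emph{foreign} if its order is an odd prime different from $p$. We distinguish three types of $B$ with respect to $p$.
\begin{itemize}
\item[I.] The group $G$ is intransitive on $\Omega$, and one of the following holds:
\begin{itemize}
\item[(a)] every foreign element has exactly two orbits on $\Omega$;
\item[(b)] $|\Omega|=4$, and $G$ contains an involution with quotient of genus zero.
\end{itemize}
\item[II.] We have $p=3$, the group $G$ acts regularly on $\Omega$, and there is no foreign element.
\item[III.] All other cases.
\end{itemize}
By Lemma~\ref{balance}, intransitivity is automatic if $|\Omega|$ is $2$ or $4$.

Now let $p$ be critical for a cyclic cover $(D,Y)$, let $X\leq Y$ have order $p$, and suppose that $B=D/X$ is connected. We choose a random $Y$-stable subset of $\Omega$ according to the type of $B$. All choices are uniform.
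\begin{itemize}
\item[I.] Choose a nonempty proper $G$-stable subset.
\item[II.] Choose a permutation $\pi$ of $\Omega$ that commutes with $G$, such that each cycle of $\pi$ has length $3$ and has a stabilizer in $G$ that fixes a vertex outside $\Omega$. Take the set of those $v$ for which $D\to B$ is unbranched over $\pi v$.
\item[III.] Choose a nonempty proper $Y$-stable subset.
\end{itemize}
These choices are possible. In type II, Lemma~\ref{balance} gives an element of order $3$ fixing a vertex outside $\Omega$; identify $\Omega$ with $G$ and multiply by this element on the right. In type III, use \eqref{eq:omega} and $|\Omega_p(\ol D)|\geq2$.

Let $O$ be the preimage in $D$ of the chosen set. For connected $D$ we define $\psi_p(D,Y)$ as the expected value of $R(\tau_O(y))$. We put $\psi_p(D,Y)=1$ if $p$ is not critical.

\begin{Lem}\label{vanish}
If $p$ is critical for a cyclic cover $(D,Y)$, then $\psi_p(\cdot,Y)$ sums to zero over the $X$-twists of $D$.
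\end{Lem}
\begin{proof}
All $X$-twists have the same quotient by $X$. Passing to the preimage of one of its components and to the stabilizer of that component, we may assume that $B=D/X$ is connected. Then $\psi_p$ is the expected value of $R(\tau_O(y))$ for the disconnected twists as well. For in that case $Y^0$ has order prime to $p$ and contains all $c_v$, so both numbers are $1$.

In types I and III fix the chosen subset, and let $\ol O$ be its image in $\ol D$. Pick $v\in\ol O$ and $w\in\Omega_p(\ol D)\setminus\ol O$. By \eqref{eq:twist} there is a twist that multiplies $c_v$ by a generator of $X$ and changes no other monodromy except $c_w$. The sum over its powers vanishes by \eqref{eq:zero} and \eqref{eq:tau}.

In type II fix $\pi$. By \eqref{eq:omega}, no element of order $3$ in $Y/X$ fixes a vertex outside $\Omega$. So $Y/X$ permutes the cycles of $\pi$ freely, and $\pi$ induces a permutation of $\Omega_3(\ol D)$ with cycles of length $3$. The vertices in $\Omega_3(\ol D)$ have the same color and degree. Their monodromies lie in $X$, since $Y/X$ acts freely on $\Omega$. Identify $X$ with $\FF_3$, written additively. By \eqref{eq:tau}, we have $\tau_O(y)=\ee(\pm J/3)$ with a fixed sign, where each cycle $(v_1,v_2,v_3)$ of $\pi$ contributes to $J$ the sum
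\[\sum_{i\in\ZZ/3,\ c_{v_{i+1}}=0}c_{v_i}.\]
Twisting lets the three monodromies in one cycle run through all triples with a given sum, leaving the others unchanged. Up to rotation, the contributions are as follows.
\[\begin{array}{c|ccc}
\text{contribution}&0&1&2\\\hline
\text{sum }0&000,\ 111,\ 222&210&120\\
\text{sum }1&112&100&220\\
\text{sum }2&221&110&200
\end{array}\]
Each entry represents three triples, so $J$ is equidistributed.
\end{proof}

To combine the primes, let $Y^{(p)}$ be the product of the Sylow subgroups of $Y$ for the critical primes other than $p$. Define
\begin{equation}\label{eq:psi}
\psi(D,Y)=\prod_{p\text{ critical}}\psi_p\bigl(D/Y^{(p)},Y/Y^{(p)}\bigr).
\end{equation}
This formula remains true for disconnected covers. Indeed, a component of $D/Y^{(p)}$ is $D^0/(Y^0\cap Y^{(p)})$, and the factor at $p$ is $1$ if $p\nmid|Y^0|$. Twisting by the subgroup of order $p$ changes only the factor at $p$, and it induces a bijection onto the corresponding twists of $D/Y^{(p)}$. So $\psi$ is admissible by Lemma~\ref{vanish}. We use this weight from now on.

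Next we approximate $\psi$ by an average of characters. Let $D$ be connected and $K=\Aut(D)$. A subgroup $X\leq K$ of prime order $p$ is \emph{critical} if $p$ is critical for $(D,X)$, and its type is then that of $D/X$. We call $X$ \emph{rigid} if it is critical of type III and $N_K(X)=X$.

A rigid $X$ is a self-normalizing Sylow subgroup, so it has a normal complement $A$ by Burnside's transfer theorem. We have $C_A(X)=1$. Hence $A=[A,X]$ is the commutator subgroup of $K$, there are $|A|$ conjugates of $X$, and they contain all elements outside $A$. In particular all rigid subgroups of $K$ are conjugate.

For each conjugacy class of critical subgroups $X$ we define a class function $\varphi_X$ on $K$.
\begin{itemize}
\item If $X$ has type I or II, take the random set $O$ for $(D,X)$ and let $O_X$ consist of its vertices fixed by $X$. Let $\varphi_X$ be the expected value of $R\circ\tau_{KO_X}$.
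\item If $X$ is rigid, let $\varphi_X$ be the characteristic function $1_A$.
\item Otherwise let $\varphi_X=1$.
\end{itemize}
Let $\varphi_D$ be the product of these functions. It is an average of linear characters of $K$. If there is a rigid subgroup, then $\varphi_D=1_A$, because $K$ has no nontrivial linear character of order prime to $p$. Both $\psi$ and $\varphi_D$ take values in $[-\frac12,1]$.

\begin{Lem}\label{compare}
We have $\varphi_X(y)=1$ unless $Y=\langle y\rangle$ contains a conjugate of $X$. If $Y$ has no critical subgroup of type III, then $\varphi_D(y)=\psi(D,Y)$.
\end{Lem}
\begin{proof}
By \eqref{eq:tau}, only vertices fixed by the subgroup of order $p$ in $Y$ contribute to a transfer character at $y$. A vertex stabilizer has at most one subgroup of order $p$. This gives the first assertion for types I and II, and it is clear for type III.

Let $X\leq Y$ have type I or II. The set $O_X$ is stable under $N_K(X)$, so it is the set of all fixed points of $X$ in $KO_X$. Thus $\varphi_X(y)=\psi_p(D,Y)$. It remains to show that $\psi_p$ is unchanged on dividing by $Y^{(p)}$.

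Assume $Y^{(p)}\neq1$. This group acts faithfully on $B=D/X$ and contains a foreign element, so $B$ has type I. Put $B'=B/Y^{(p)}$, and note that $\Omega_p(B')=\Omega/Y^{(p)}$.

In case (a), the groups $G$ and $Y^{(p)}$ have the same two orbits on $\Omega$. So $|\Omega_p(B')|=2$, and $B'$ has type I(a).

In case (b), the group $G$ has two orbits of size two, so $Y^{(p)}$ fixes all four points of $\Omega$. By the Riemann-Hurwitz formula, $B$ has genus at least two. The given involution is therefore the hyperelliptic involution, which is central. It descends to $B'$, and $B'$ has type I(b).

In both cases there are exactly two possible subsets for $B$ and for $B'$, and they correspond to each other. The claim follows from \eqref{eq:tau}.
\end{proof}

\section{Covers with additional symmetry}\label{sec:count}

In this section $B$ has type III with respect to $p$. Keep the notation $G$ and $\Omega$, let $g_B$ be the genus of $B$, and put
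\[f=|\Omega|,\qquad E=2g_B-2+f,\qquad H=H^1(B\setminus\Omega,\FF_p).\]
Thus $f\geq3$ and $\dim H=E+1$. Let $c(g,\alpha)$ be the codimension in $H$ of the $\alpha$-eigenspace of $g\in G$. Define
\[\Sigma_1=\sum_{\langle g\rangle}\sum_\alpha p^{-c(g,\alpha)},\qquad\Sigma_2=\sum_{g\neq1}p^{-c(g,1)},\qquad\Sigma=\Sigma_1+\tfrac32\Sigma_2.\]
In $\Sigma_1$ we sum over the subgroups $\langle g\rangle$ of prime order $q$, and over the $\alpha\in\FF_p$ with $\alpha^q=1$.

\begin{Prop}\label{count}
We have $p\Sigma\leq1$.
\end{Prop}

Two computations prepare the proof. First let $g$ have prime order $q$ and $\phi$ fixed points on $B\setminus\Omega$. Let $-E'$ be the Euler characteristic of $(B\setminus\Omega)/\langle g\rangle$. Then $E'\geq-1$ and
\begin{equation}\label{eq:RH1}
E=qE'+(q-1)\phi.
\end{equation}
The surface $B\setminus\Omega$ retracts equivariantly onto a graph with $\phi$ fixed vertices on whose edges $g$ acts freely.

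If $q\neq p$, counting orbits of cells shows that the $1$-eigenspace has dimension $E'+1$, and that each of the other eigenspaces has dimension $E'+\phi$. If $q=p$, the $1$-eigenspace has dimension $E'+\max(1,\phi)$. This follows from the inflation-restriction sequence: the orbifold fundamental group of the quotient is the free product of a free group of rank $E'+1$ and $\phi$ groups of order $p$, and it splits over $\langle g\rangle$ if $\phi>0$.

For odd $q$ we conclude that every eigenspace has dimension at most
\begin{equation}\label{eq:dim}
\max\Bigl(\frac Eq+1,\frac{E+1}{q-1}\Bigr).
\end{equation}
For $E\geq3$ this gives $c(g,\alpha)\geq\lfloor E/2\rfloor+1$. Distribute each term of $\Sigma_1$ equally among the generators of its subgroup, and note that $c(g,1)\geq c(g^j,1)$. Then, for $E\geq3$, an element whose order is not a power of two contributes to $\Sigma$ at most
\begin{equation}\label{eq:cost}
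\beta p^{-\lfloor E/2\rfloor-1},\qquad\text{where }\beta=2\text{ for }p\leq5,\quad\beta=3\text{ for }p\geq7.
\end{equation}

Second, let $B/G$ have genus $g_0$, and let $G$ have $f_0$ orbits on $\Omega$. Let $e_1,e_2,\dots$ be the branching orders of $B\to B/G$ away from the image of $\Omega$. Then
\begin{equation}\label{eq:RH2}
0<\mu:=E/|G|=2g_0-2+f_0+\sum(1-1/e_i).
\end{equation}
We say that $G$ is transitive if $f_0=1$. In that case $p$ divides $f$ and one of the $e_i$, by Lemma~\ref{balance}. If moreover $p=3$, then $G$ has a foreign element or some $e_i$ is divisible by $9$, since $B$ is not of type II. If $G$ is intransitive, it has a foreign element with at least three orbits on $\Omega$, and its order $q$ satisfies $q\leq E$ by \eqref{eq:RH1}.

\begin{proof}[Proof of Proposition~\ref{count} for odd $|G|$]
By \eqref{eq:RH2} we have $\mu\geq2/3$ if $G$ is intransitive, and $\mu\geq2/3-1/p$ if it is transitive. For $E\geq3$, \eqref{eq:cost} gives
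\begin{equation}\label{eq:odd}
p\Sigma\leq\beta(|G|-1)p^{-\lfloor E/2\rfloor}.
\end{equation}

Let $p\geq5$. Then $E\geq3$ and $|G|\leq15E/7$, so \eqref{eq:odd} suffices for $E\geq4$. If $E=3$ and $G$ is intransitive, then $|G|=3$ and it suffices again. If $E=3$ and $G$ is transitive, then $p=f=|G|=5$, and \eqref{eq:dim} gives $p\Sigma\leq8/25$.

Let $p=3$. Then $|G|\leq3E$, so \eqref{eq:odd} suffices for $E\geq8$. If $G$ is intransitive and $E\leq7$, then either $E=|G|=5$, or $E\geq6$ and $|G|\leq10$. Again \eqref{eq:odd} suffices.

There remains the transitive case with $p=3$ and $E\leq7$. Here $f\in\{3,9\}$. If $f=9$, then $g_B=0$ and $G$ is cyclic and regular, which is type II. So $f=3$ and $|G|\in\{9,15,21\}$. Since $\mu<1$, we have $g_0=0$ and exactly two branching orders. Thus $G$ is generated by two elements of orders $e_1,e_2$ whose product has order $|G|/3$. For $|G|=15$ the bound on $E$ leaves only the orders $(3,3)$ and $(3,5)$, and neither is possible. For $|G|=9$ the orders must be $(9,9)$. For $|G|=21$ they must be $(3,3)$, with $G$ nonabelian. In the last two cases $E=7$, and every element of order $3$ has $\phi=2$ and $E'=1$. So all codimensions are at least $5$, and $p\Sigma\leq40/81$.
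\end{proof}

\begin{proof}[Proof of Proposition~\ref{count} for even $|G|$]
A Sylow $2$-subgroup acts freely on $\Omega$, so $f\geq4$ and $E$ are even. For an involution $s$ we have
\[c(s,1)\geq E/2,\qquad c(s,-1)=E'+1=E/2+1-\phi/2.\]
Here $E'\geq f/2-2$. Also $E'\geq1$, since $B$ is not of type I(b).

Let $\epsilon<E/2$ be a common lower bound for the numbers $E'$ of all involutions, and let $S$ be the sum of their numbers $\phi$. Convexity on the interval $0\leq\phi\leq E-2\epsilon$ gives
\[p^{-c(s,-1)}\leq p^{-E/2-1}+\frac{\phi}{E-2\epsilon}\,p^{-\epsilon-1}.\]
Let $n_2$ be the number of nontrivial elements of $2$-power order, and let $n'$ be the number of the other nontrivial elements. For $E\geq4$ we obtain, using \eqref{eq:cost},
\begin{equation}\label{eq:even}
p\Sigma\leq(3n_2+n')p^{1-E/2}+\frac S{E-2\epsilon}\,p^{-\epsilon}.
\end{equation}
We have $S=\sum_{e_i\text{ even}}|G|/e_i$. So \eqref{eq:RH2} gives $S\leq E$ if $G$ is intransitive, and $S\leq E+|G|/p$ if it is transitive.

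(i) Suppose that $G$ has a subgroup of index two. The resulting double cover of $B/G$ can only be branched at points with even $e_i$. Hence $g_0\geq1$, or at least two $e_i$ are even. It follows that $\mu\geq1$ in the intransitive case and $\mu\geq1-1/p$ in the transitive case. The odd part of $|G|$ is at least $3$, $5$, $5$, $9$, respectively, in the first four rows of the table below.

(ii) Otherwise $4$ divides $|G|$ and the length of each orbit on $\Omega$. In the intransitive case $f\geq8$ and $\mu\geq1/2$, and $|G|\geq20$ if $p=3$. In the transitive case $f\geq4p$ and $\mu\geq1/6$.

Using $3n_2+n'\leq3(|G|-1)$ in \eqref{eq:even}, we obtain the following bounds. In each row the bound decreases with $E$ and $p$, so it is enough to evaluate it at their least values.
\[\begin{array}{|l|c|c|c|c|c|c|}\hline
\text{case}&p&E\geq&|G|/E\leq&S/E\leq&\epsilon&p\Sigma\leq\\\hline
\text{(i), intransitive}&\geq5&6&1&1&1&0.90\\
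\text{(i), intransitive}&3&10&1&1&1&0.75\\
\text{(i), transitive}&\geq5&8&5/4&5/4&1&0.55\\
\text{(i), transitive}&3&12&3/2&3/2&1&0.81\\
\text{(ii), intransitive}&\geq5&8&2&1&2&0.44\\
\text{(ii), intransitive}&3&10&2&1&2&0.89\\
\text{(ii), transitive}&\geq3&12&6&3&4&0.99\\\hline
\end{array}\]
Two possibilities in (ii) are not covered. If $G$ is intransitive, $p\geq5$ and $E=6$, then $G=A_4$. Here $n_2=3$ and $n'=8$, and \eqref{eq:even} gives $p\Sigma\leq4/5$.

If $G$ is transitive and $E=10$, then $p=3$, $f=12$ and $g_B=0$. So $G$ is $A_4$ or $A_5$, and the first would be of type II. For $A_5$ each of the $15$ involutions has $c(s,-1)=5$, and all other codimensions are at least $6$. Thus $\Sigma\leq15\cdot3^{-5}+59\cdot\frac52\cdot3^{-6}<\frac13$.
\end{proof}

\section{Positivity of the indicators}\label{sec:positivity}

A dessin with a rigid subgroup may still have a large automorphism group, as we have no bound on the complement $A$. The following lemma, in the spirit of Smith theory, makes such a bound unnecessary.

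\begin{Lem}\label{kappa}
Let $C$ be a finite group and $V$ a $\ZZ C$-lattice with character $\chi$. For $X\leq C$ of prime order $p$, let $\kappa(X)$ be the number of Jordan blocks of size less than $p$ of a generator of $X$ on $V/pV$.
\begin{enumerate}
\item If $X$ normalizes a subgroup $A$ of order prime to $p$, and $C_A(X)=1$, then $\rk V^A\geq\kappa(X)$.
\item If $X\leq\langle y\rangle$, then $|\chi(y)|\leq\kappa(X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The group $X$ fixes no nontrivial irreducible representation of $A$. It therefore permutes the nontrivial isotypic components of $V\otimes\ol\FF_p$ freely. So all blocks of size less than $p$ come from the $A$-invariants, which have dimension $\rk V^A$.

(2) Extend scalars to the valuation ring of an unramified extension of $\mathbb Q_p$ over which the $p'$-part of $y$ is diagonalizable. It suffices to bound the trace of the $p$-part $z$ of $y$ on each eigenspace $W$. Free $\langle z\rangle$-summands of $W/pW$ lift to free summands of $W$, on which $z$ has trace zero. So assume that there are none, and let $r$ be the number of Jordan blocks of $z$ on $W/pW$.

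Then $W$ is generated by $r$ elements as a $\langle z\rangle$-module, so each eigenvalue of $z$ has multiplicity at most $r$. Roots of unity of the same $p$-power order are conjugate over our ring. Hence the trace of $z$ is the multiplicity of $1$ minus that of a primitive $p$-th root of unity, and its absolute value is at most $r$. Finally, a block that is not free over $\langle z\rangle$ is not free over $X$. So the $r$ blocks contribute at least $r$ to $\kappa(X)$.
\end{proof}

\begin{Thm}\label{main}
Let $m$ be odd. For every $n$, the $m$-th Frobenius-Schur indicator of every finite-dimensional module over $D(S_n)$ is a nonnegative integer. Equivalently, for every $u\in S_n$ the function
\[y\mapsto|\{a\in S_n\mid a^m=(ua)^m=y\}|\]
is a character of the centralizer of $u$.
\end{Thm}
\begin{proof}
We verify the hypothesis of Proposition~\ref{exp} for the weight \eqref{eq:psi}. Fix $u$ and put $C=C(u)$. The number $\ell(u,y)$ is rational and depends only on $\langle y\rangle$. So Galois conjugate irreducible characters have the same rational multiplicity in $\ell(u,\cdot)$. A multiple of the sum of a Galois orbit is the character $\chi$ of a $\ZZ C$-lattice $V$. It therefore suffices to show that
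\[\sum_{y\in C}\ell(u,y)\chi(y)=P+Q\geq0,\]
where
\[P=\sum_{D,y}\varphi_D(y)\chi(y),\qquad Q=\sum_{D,y}\bigl(\psi(D,\langle y\rangle)-\varphi_D(y)\bigr)\chi(y).\]
Both sums run over the connected dessins $D$ with face permutation $u$, and over $y\in\Aut(D)$.

Each $D$ contributes a nonnegative amount to $P$, since $\varphi_D$ is an average of characters. If $D$ has a rigid subgroup $X$, it has exactly $|A|$ of them, and it contributes $|A|\rk V^A$. By Lemma~\ref{kappa}(1),
\begin{equation}\label{eq:P}
P\geq\sum_{(D,X)\text{ rigid}}\kappa(X).
\end{equation}
By Lemma~\ref{compare}, a pair $(D,y)$ can only contribute to $Q$ if $\langle y\rangle$ contains a critical subgroup of type III.

Fix a semiregular subgroup $X\leq C$ of prime order $p$, and a connected dessin $B$ of type III on $I/X$. Let $\mathcal L$ be the set of cyclic covers $(D,X)$ with base $B$ and face permutation $u$, and assume that it is nonempty. It consists of the $X$-twists of any of its members. Let $\delta|\mathcal L|$ be the number of members that are disconnected or in which $X$ is not rigid.

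Identify $X$ with $\FF_p$. Each member has a monodromy class $[D]$ in the first cohomology of $B$ with $\Omega$ and the face centers removed. Orient the edges from black to white. The allowed twists are then the $1$-chains with boundary supported in $\Omega$. Twisting cuts the cover along the edges and reglues it, so it adds to $[D]$ the class dual to this chain. These chains map onto $H_1(B,\Omega;\FF_p)\cong H$. Hence the classes $[D]$ are equidistributed on a coset of $H$. For given $g\in\Aut(B)$ and $\alpha$, the proportion of members with $g^*[D]=\alpha[D]$ is therefore at most $p^{-c(g,\alpha)}$.

An automorphism of $D$ that normalizes $X$ induces such a $g$, where $\alpha$ describes its action on $X$. A disconnected member has $[D]=0$, and $\Aut(B)\neq1$. It follows that $\delta\leq\Sigma_1$.

Consider the terms of $Q$ with $D\in\mathcal L$ and $X\leq\langle y\rangle$. First let $y$ be one of the $p-1$ generators of $X$. The weight $\psi$ sums to zero on $\mathcal L$ and equals $1$ on the disconnected members. On connected members, $\varphi_D(y)$ is $0$ if $X$ is rigid and $1$ otherwise. So the terms for this $y$ add up to $-\delta|\mathcal L|\chi(y)$.

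If $\langle y\rangle\neq X$, then $y$ induces some $g\neq1$ with $g^*[D]=[D]$, and at most $p$ automorphisms of $D$ induce the same $g$. So there are at most $p\Sigma_2|\mathcal L|$ such pairs $(D,y)$. For each of them $|\psi-\varphi_D|\leq3/2$.

By Lemma~\ref{kappa}(2), the part of \eqref{eq:P} that belongs to $\mathcal L$ exceeds the resulting bound for these terms of $Q$ by at least
\[\kappa(X)|\mathcal L|\Bigl(1-\delta-(p-1)\delta-\tfrac32p\Sigma_2\Bigr)\geq\kappa(X)|\mathcal L|(1-p\Sigma).\]
This is nonnegative by Proposition~\ref{count}. Now sum over all $X$ and $B$. A term with $y$ of prime order is counted once. The others may be counted several times, but they were bounded in absolute value. Hence $P+Q\geq0$.
\end{proof}

\begin{Cor}
All indicators of odd degree of the modules over $D(A_n)$ are nonnegative integers.
\end{Cor}
\begin{proof}
For odd $m$, the permutations $a$ and $a^m$ have the same sign. So the counting function for $u\in A_n$ is the restriction of $\zeta(u,\cdot)$ to the centralizer of $u$ in $A_n$.
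\end{proof}

\section{Example calculations}\label{sec:examples}

When the two colors suffice to choose the set $O$, there is no error term, and the parity of $m$ plays no role.

\begin{Prop}\label{explicit}
Let $m$ be arbitrary and $u\in S_n$. Suppose that, for each prime $p\mid m$, no nonempty union of cycles of $u$ has cardinality divisible by $pm_p$. Then
\[\zeta(u,\cdot)=\sum_D\Ind_{\Aut(D)}^{C(u)}\tau_D.\]
Here $D$ runs over the $C(u)$-orbits of all dessins with face permutation $u$, and $\tau_D$ is the product over the primes $p\mid m$ of the transfer characters of the set of black vertices. In particular $\nu_m(u,\eta)\geq0$ for all $\eta$.
\end{Prop}
\begin{proof}
The value of the right hand side at $y$ is the sum of $\tau_D(y)$ over the dessins with face permutation $u$ and automorphism $y$. This value $\tau_D(y)$ is multiplicative over the orbits of $\langle a,b,y\rangle$. By Lemma~\ref{lifts} it is enough to check the two admissibility conditions on each orbit.

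If no prime is critical, all $c_v$ are trivial and $\tau_D(y)=1$. If $p$ is critical, the hypothesis shows that the number of edges of the base is not divisible by $m_p$. So $\Omega_p(\ol D)$ contains vertices of both colors. The sum over the twists supported at two such vertices vanishes by \eqref{eq:zero} and \eqref{eq:tau}, since the factors for the other primes do not change.
\end{proof}

\begin{Expl}
Let $m$ be odd and $u=1$. A connected dessin is a $d$-cycle $a=b$ with $d\mid m$. It has two vertices, and only type I occurs. The weight is the mean of the faithful linear characters of $\langle a\rangle$. So $\ell(1,\cdot)$ is induced from one such character to $S_d$, and is the Lie character. Formula \eqref{eq:exp} becomes Scharf's expression for the root counting function as a sum of higher Lie characters.
\end{Expl}

\begin{Expl}
Let $m=3$, and let $B$ be given by $a=(123)$ and $b=1$. It has type II. Its threefold cyclic covers that are unbranched over the face correspond to the nine triples in $\FF_3^3$ with sum zero. The triple $000$ gives the disconnected cover. The triples $111$ and $222$ give tori, on which all transfer characters of the full automorphism group are trivial on $X$. These three covers have weight $1$, and the other six have weight $-\frac12$. An average of characters cannot have smaller real part at an element of order three, so this family leaves no room for an estimate. This is why type II is treated exactly.
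\end{Expl}

\begin{Rem}\label{even}
For $m=2$, consider the analogous base $a=(12)$, $b=1$. Its double covers unbranched over the face are the disconnected one and a quadrangle. The weight on the quadrangle has to be $-1$, but every transfer character of its automorphism group takes the value $1$ on the covering involution. So the transfer characters do not suffice at the prime $2$. In addition, Section~\ref{sec:count} uses that involutions fix no vertices. The conjecture remains open for general even $m\geq4$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AHR} R.~M.~Adin, P.~Heged\"us, Y.~Roichman, \emph{Higher Lie characters and root enumeration in classical Weyl groups}, arXiv:2312.08904.
\bibitem{Cou} R.~Courter, \emph{Computing higher indicators for the double of a symmetric group}, Ph.D. thesis, University of Southern California, 2012, arXiv:1206.6908.
\bibitem{Et} P.~Etingof, \emph{On some properties of quantum doubles of finite groups}, J. Algebra 394 (2013), arXiv:1208.4874.
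\bibitem{IMM} M.~Iovanov, G.~Mason, S.~Montgomery, \emph{$FSZ$-groups and Frobenius-Schur indicators of quantum doubles}, Math. Res. Lett. 21 (2014), arXiv:1208.4153.
\bibitem{KMM} Y.~Kashina, G.~Mason, S.~Montgomery, \emph{Computing the Frobenius-Schur indicator for abelian extensions of Hopf algebras}, J. Algebra 251 (2002).
\bibitem{KSZ} Y.~Kashina, Y.~Sommerhäuser, Y.~Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).
\bibitem{LZ} S.~K.~Lando, A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.
\bibitem{LM} V.~Linchenko, S.~Montgomery, \emph{A Frobenius-Schur theorem for Hopf algebras}, Algebr. Represent. Theory 3 (2000).
\bibitem{NS} S.-H.~Ng, P.~Schauenburg, \emph{Higher Frobenius-Schur indicators for pivotal categories}, Contemp. Math. 441 (2007).
\bibitem{Sch} T.~Scharf, \emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen}, J. Algebra 139 (1991).
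\bibitem{S1} P.~Schauenburg, \emph{Computing higher Frobenius-Schur indicators in fusion categories constructed from inclusions of finite groups}, arXiv:1502.02314.
\bibitem{S2} P.~Schauenburg, \emph{Higher Frobenius-Schur indicators for Drinfeld doubles of finite groups through characters of centralizers}, arXiv:1604.02378.
\end{thebibliography}
\end{document}
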